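# Superlow and almost low-for-K upper bounds of ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kučera and Slaman characterized the Turing ideals that have a low upper bound, and deduced that some low set computes every K-trivial set. We show that the K-trivial sets have an exact pair whose join is superlow and jump traceable. More precisely, for every $\Delta^0_2$ order $g$ they have an exact pair whose join $X$ is low and satisfies $K(y)\le K^X(y)+g(K^X(y))+O(1)$. If $g$ is computable, $X$ can be superlow. The error term is optimal for low upper bounds. We also characterize the ideals that have a low jump traceable upper bound, and the ideals of c.e. degrees that have a superlow upper bound.

## 1. Introduction

An *order* is a nondecreasing unbounded function $\omega\to\omega$, not necessarily computable. A function is *$\omega$-c.a.* if it has a computable approximation with a computable bound on the number of changes. A set $X$ is *superlow* if $X'\le_{tt}\emptyset'$, or equivalently if $X'$ is $\omega$-c.a.

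A set $X$ is *$h$-jump traceable* if for every partial $X$-computable $\psi$ there are uniformly c.e. sets $V_x$ with $|V_x|\le h(x)$ and $\psi(x)\in V_x$ whenever $\psi(x)$ is defined. It is *jump traceable* if this holds for some computable $h$.

An *ideal* is a nonempty class of sets closed under join and downward under $\le_T$. Call it *listable* if it is generated by a uniformly $\emptyset'$-computable sequence, and *c.e.-listable* if it is generated by a uniformly c.e. sequence. A function $F$ *dominates* an ideal $\mathcal I$ if, for every partial function $\psi$ computable in a member of $\mathcal I$, we have $\psi(x)\le F(x)$ for almost all $x\in\operatorname{dom}\psi$. Sets $X_0,X_1$ form an *exact pair* for $\mathcal I$ if $\mathcal I=\{A: A\le_T X_0\text{ and }A\le_T X_1\}$.

We write $\mathcal K$ for the ideal of K-trivial sets.

### Previous results

**Theorem (Kučera–Slaman [KS]).** *An ideal has a low upper bound if and only if it is contained in a listable ideal dominated by a $\emptyset'$-computable function. In particular, $\mathcal K$ has a low upper bound.*

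Barmpalias and Nies [BN2] gave another proof. The following is also known about bounds for $\mathcal K$.

- There is a low$_2$ c.e. upper bound [BN1], but no low c.e. one [N2].
- There is no low Martin-Löf random upper bound [BGKNT].
- There is no c.e. exact pair [BD].
- A low exact pair, asked for in [KS], can be obtained by combining the theorem above with Shore's exact pair technique [S]. We do not claim this consequence as new.

Each individual K-trivial set is much weaker than a typical low set. It is superlow and low for $K$ [N1], and it is $h$-jump traceable for every computable order with $\sum 1/h(x)<\infty$ (see [BDG]). To my knowledge, it was not known whether a superlow set, or a jump traceable set, can compute all K-trivial sets. The bound constructed in [KS] has PA degree, and no set of PA or even DNC degree is jump traceable (see [GHN, §2.2]).

### New results

Consider the inequality
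$$K(y)\le K^X(y)+g(K^X(y))+O(1).\tag{1}$$
It strengthens the notion "low for $K$ up to $g$" of [HW, H], where the error term is $g(y)$.

**Theorem 1.** *Let $g$ be an order.*

1. *If $g$ is $\Delta^0_2$, then $\mathcal K$ has an exact pair whose join $X$ is low, is jump traceable, and satisfies (1).*
2. *If $g$ is computable, then $X$ can also be made superlow.*
3. *Conversely, if some low upper bound of $\mathcal K$ satisfies (1), then $g$ majorizes a $\Delta^0_2$ order.*

Thus a low upper bound of $\mathcal K$ satisfying (1) exists exactly when $g$ majorizes a $\Delta^0_2$ order.

For general ideals we use the following condition.

> **(J)** There is a computable nondecreasing $f$ such that for every $A\in\mathcal I$ there is $c$ with $K(y)\le f(K^A(y)+c)$ for all $y$.

**Theorem 2.** *For a listable ideal $\mathcal I$, the following are equivalent.*

- *(a) $\mathcal I$ satisfies (J).*
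- *(b) $\mathcal I$ has a jump traceable upper bound.*
- *(c) $\mathcal I$ has an exact pair whose join is low and jump traceable.*

*If $\mathcal I$ is c.e.-listable, they are also equivalent to each of the following.*

- *(d) $\mathcal I$ is dominated by an $\omega$-c.a. function.*
- *(e) $\mathcal I$ has a superlow upper bound.*
- *(f) $\mathcal I$ has an exact pair whose join is superlow and jump traceable.*

**Corollary 3.** *An ideal has a low jump traceable upper bound if and only if it is contained in a listable ideal satisfying (J).*

*A class of c.e. sets has a superlow upper bound if and only if it is contained in a c.e.-listable ideal dominated by an $\omega$-c.a. function. In that case it has a superlow jump traceable upper bound.*

**Corollary 4.**

1. *Some low upper bound of $\mathcal K$ is $h$-jump traceable for every computable $h\ge1$ with $\sum 1/h(x)<\infty$.*
2. *Some superlow upper bound of $\mathcal K$ is low for effective Hausdorff and packing dimension.*
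3. *Some superlow jump traceable set is not computable from any low c.e. set.*

All the upper bounds come from one construction, which also reproves the Kučera–Slaman theorem. From [KS] we take the idea of replacing unavailable lowness indices by finite searches that are eventually correct. There are two new ingredients. The first is a coding with *pauses*, which replaces $\Pi^0_1$ classes (§3). The second is a weight estimate whose loss does not grow with the precision demanded (§4).

## 2. Conventions and quoted facts

Strings are identified with their numerical codes, and "least" refers to codes. Logarithms are binary. Oracles may be functions in $\omega^\omega$, which can be replaced by their graphs at the end.

Fix a universal prefix-free oracle machine $U$ that simulates each prefix-free oracle machine by means of a fixed prefix. For $\tau\in\omega^{<\omega}$, write $U^\tau(p)=y$ if $|p|\le|\tau|$ and the computation halts with output $y$ within $|\tau|$ steps, querying only positions below $|\tau|$. Put
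$$w(\tau)=\sum\{2^{-|p|}:U^\tau(p)\downarrow\}.$$
This is a computable rational-valued function. It is nondecreasing under extension, and $0\le w(\tau)<1$.

We use the following published results.

- **(F1)** [DHNS, N1] A set $A$ is K-trivial if and only if it is low for $K$, that is, $K\le K^A+O(1)$. The class $\mathcal K$ is a c.e.-listable ideal of low sets.
- **(F2)** [N2] No low c.e. set computes all K-trivial sets.
- **(F3)** (See [DH].) There is a noncomputable c.e. set that is low for $K$. Every noncomputable c.e. set computes a 1-generic. Both statements relativize.
- **(F4)** (Coding theorem; see [DH].) If $\mu\ge0$ is lower semicomputable relative to $B$ and $\sum_z\mu(z)<\infty$, then $K^B(z)\le-\log\mu(z)+O(1)$.
- **(F5)** [Y] A class of c.e. sets that contains the finite sets and has a $\Sigma^0_3$ index set has a uniformly c.e. listing.

We also need two standard observations.

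**Lemma 5.** *$X$ is jump traceable if and only if $K(y)\le f(K^X(y))$ for some computable nondecreasing $f$ and all $y$.*

*Proof.* Suppose $p\mapsto U^X(p)$ has a trace with computable bound $h$. Then $U^X(p)$ is described by $p$ and its place in the enumeration of the trace. Hence $K(U^X(p))\le 2|p|+2h(p)+O(1)$.

Conversely, let $\psi$ be partial $X$-computable. Then $K^X(\psi(x))\le x$ for almost all $x\in\operatorname{dom}\psi$. So the sets $\{y:K(y)\le f(x)\}$, with finitely many corrections, trace $\psi$. ∎

**Lemma 6.** *A function computable from $\emptyset'$ with a computably bounded number of queries is $\omega$-c.a.*

*Proof.* Let $q(x)$ be the bound. At stage $s$, run the reduction for $s$ steps with oracle $\emptyset'_s$, and adopt its output if it halts with at most $q(x)$ queries. If two such runs have different answer sequences, then at the first difference the earlier run received "no" and the later one "yes". So the answer sequences increase lexicographically, and there are at most $2^{q(x)}$ changes. ∎

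## 3. Coding with pauses

Fix a uniformly $\emptyset'$-computable sequence of sets $(A_m)$. Let $B_n=\bigoplus_{m<n}A_m$, with $B_0=\emptyset$.

We build $X\in\omega^\omega$, fixing more and more binary digits of $\lim_t w(X{\upharpoonright}t)$. This decides the jump of $X$. Some entries of $X$ assert values of the sets $A_m$. Other entries are pauses, which tell certain decoders to ignore what they read until $w$ has grown sufficiently. Pauses allow a search to examine strings containing false assertions without damaging the coding.

### 3.1 Scales

A *scale* is a computable function $k(i,t)$ that is nondecreasing in both arguments and satisfies
$$k(0,t)=0,\qquad k(i,t)\ge i,\qquad k_i:=\lim_t k(i,t)<\infty .$$
Fix a scale, and put
$$c_i(\tau)=\lfloor 2^{k_i}w(\tau)\rfloor .$$
Then $c_0$ is identically $0$, and $c_{i+1}(\tau)$ determines $c_i(\tau)$.

For $\sigma\preceq\tau$, write $\sigma\lhd_i\tau$ if the interval $(w(\sigma),w(\tau)]$ contains an integer multiple of $2^{-k(i,|\tau|)}$. This relation is computable, and it has the following properties.

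- **(S1)** If $\sigma\lhd_i\tau\preceq\tau'$ and $j\ge i$, then $\sigma\lhd_j\tau'$.
- **(S2)** If $\sigma\lhd_i\tau$, then $c_i(\sigma)<c_i(\tau)$. The converse holds when $\sigma\preceq\tau$ and $k(i,|\tau|)=k_i$.

### 3.2 Symbols and extensions

Identify $\omega$ computably with the set of the following symbols:

- one *blank*;
- *data* $D(m,x,b)$, for $m,x\in\omega$ and $b\in\{0,1\}$;
- *pauses* $P(n,j)$, for $n,j\in\omega$, where $n$ is called the *rank* and $j$ the *level*.

The datum $D(m,x,b)$ is *true* if $A_m(x)=b$, and *false* otherwise.

Let $r<t\le|\tau|$. A pause of level $j$ at position $r$ of $\tau$ is *active at time $t$* unless $\tau{\upharpoonright}r\lhd_j\tau{\upharpoonright}t$. By (S1), a pause that has become inactive stays inactive.

A datum $D(m,x,b)$ at position $t$ is *masked from $a$* if some pause of rank at most $m$, at a position in $[a,t)$, is active at time $t$. This is decidable from $a$ and $\tau{\upharpoonright}(t+1)$. A datum masked from $a$ is masked from every $a'\le a$.

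**Definition.** A string $\tau\succeq\sigma$ is an *$(n,i)$-extension* of $\sigma$ if, at positions $\ge|\sigma|$,

- every pause has level at least $i$, and
- every false datum $D(m,x,b)$ with $m<n$ is masked from $|\sigma|$.

The extension is *clean* if no pause at a position $\ge|\sigma|$ is active at time $|\tau|$.

Both "$(n,i)$-extension" and "clean $(n,i)$-extension" are reflexive and transitive. For fixed $n$, both are decidable in $B_n$, uniformly in $i$. Every $(n,i+1)$-extension is an $(n,i)$-extension. If $\tau$ is an $(n,i)$-extension of $\sigma$, then so is every string between $\sigma$ and $\tau$, and so is the result of appending blanks or true data to $\tau$.

**Definition.** An *$(n,i)$-witness against $\sigma$* is an $(n,i)$-extension $\nu$ of $\sigma^\frown P(n,i)$ with $c_i(\nu)>c_i(\sigma)$. The string $\sigma$ is *$(n,i)$-safe* if there is no such witness.

The next lemma is the reason for the pauses. Its conclusion covers every $m$, including $m<n$, for which fewer data are required to be true.

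**Lemma 7.** *Suppose $\tau$ has no clean $(n,i)$-extension $\tau'$ with $\tau\lhd_i\tau'$. Then $\tau$ is $(m,i)$-safe for every $m$.*

*Proof.* Suppose not, and let $\nu$ be an $(m,i)$-witness against $\tau$ of minimal length. Then
$$c_i(\nu{\upharpoonright}t)=c_i(\tau)\quad\text{for }|\tau|\le t<|\nu|.\tag{2}$$
By (S2), the pause $P(m,i)$ at position $|\tau|$ is active at all times $t$ with $|\tau|<t<|\nu|$. It therefore masks every later datum $D(m',x,b)$ of $\nu$ with $m'\ge m$. The later false data with $m'<m$ are masked because $\nu$ is a witness. So $\nu$ is an $(n,i)$-extension of $\tau$.

Append blanks to $\nu$ to obtain $\tau'$ with $k(i,|\tau'|)=k_i$. By (2) and (S2), $\tau'{\upharpoonright}r\lhd_i\tau'$ whenever $|\tau|\le r<|\nu|$. In particular, $\tau\lhd_i\tau'$. All pauses at these positions $r$ have level at least $i$, so by (S1) none is active at time $|\tau'|$. Thus $\tau'$ is a clean $(n,i)$-extension of $\tau$, a contradiction. ∎

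### 3.3 The search

Let $\rho_{n,i}(\sigma)$ be $\sigma^\frown P(n,i)$ followed by the true data $D(m,x,A_m(x))$ for all $m<n$ and $x\le i$, in a fixed order.

The *$(n,i)$-search from $\sigma$* is the sequence $\tau_0,\tau_1,\dots$ defined as follows. Put $\tau_0=\rho_{n,i}(\sigma)$. Let $\tau_{r+1}$ be the least clean $(n,i+1)$-extension of $\tau_r$ with $\tau_r\lhd_{i+1}\tau_{r+1}$, if there is one.

For fixed $n$, the map $(i,\sigma,r)\mapsto\tau_r$ is partial $B_n$-computable. The sequence is finite, because $c_{i+1}$ is bounded and increases strictly along it. Call its last term $S_{n,i}(\sigma)$.

Call $\tau$ an *$(n,i)$-successor* of $\sigma$ if it is a clean $(n,i+1)$-extension of $\rho_{n,i}(\sigma)$ and $c_i(\tau)=c_i(\sigma)$.

**Lemma 8.** *The string $S_{n,i}(\sigma)$ is $(m,i+1)$-safe for every $m$. If $\sigma$ is $(n,i)$-safe, then every term of the search is an $(n,i)$-successor of $\sigma$.*

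*Proof.* The first claim follows from Lemma 7. By transitivity, each $\tau_r$ is a clean $(n,i+1)$-extension of $\tau_0$. Hence it is an $(n,i)$-extension of $\sigma^\frown P(n,i)$, and safety gives $c_i(\tau_r)=c_i(\sigma)$. ∎

### 3.4 The construction

Let $T_i$ and $H_i$, for $i\in\omega$, be finite sets of strings. Consider the following statement.

> $(*)_{n,i}$: For every $\sigma\in T_i$: if $\sigma$ is $(n,i)$-safe, then $S_{n,i}(\sigma)\in T_{i+1}$; otherwise $H_i$ contains an $(n,i)$-witness against $\sigma$.

**Proposition 9.** *Suppose that:*

- *$\emptyset'$ uniformly computes canonical indices of $T_i$ and $H_i$, and $T_0$ contains the empty string;*
- *$(*)_{0,i}$ holds for all $i$;*
- *for each $n$, $(*)_{n,i}$ holds for almost all $i$.*

*Then there are strings $\sigma_0\prec\sigma_1\prec\cdots$ with $\sigma_i\in T_i$ whose union $X$ is low, computes every $A_m$, and satisfies*
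$$U^X(p)\simeq U^{\sigma_i}(p)\quad\text{whenever }|p|\le k_i.\tag{3}$$

*Suppose in addition that $(A_m)$ is uniformly c.e., that $i\mapsto k_i$ is computable, and that $T_i,H_i$ are uniformly c.e. with computably bounded sizes. Then $X$ is superlow.*

*Proof.* Call $\sigma$ *$i$-good* if $\sigma\in T_i$ and, for each $n\le i$, the set $H_i$ contains no $(n,i)$-witness against $\sigma$.

Let $\sigma_0$ be the empty string. It is $0$-good because $c_0$ is constant. Given an $i$-good $\sigma_i$, let $n_i$ be the greatest $n\le i$ such that $\sigma_i$ has an $(i+1)$-good $(n,i)$-successor. Let $\sigma_{i+1}$ be the least such successor for $n=n_i$.

*The construction is defined, and $n_i\to\infty$.* Suppose $n\le i$ and $(*)_{n,i}$ holds. Since $\sigma_i$ is $i$-good, it is $(n,i)$-safe. So $S_{n,i}(\sigma_i)\in T_{i+1}$, and by Lemma 8 this string is an $(i+1)$-good $(n,i)$-successor of $\sigma_i$. Taking $n=0$ shows that $n_i$ exists. For any fixed $n$, the same argument gives $n_i\ge n$ for almost all $i$.

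*Proof of (3).* We have $c_j(\sigma_{j+1})=c_j(\sigma_j)$ for every $j$. Hence $c_i(\sigma_j)=c_i(\sigma_i)$ for all $j\ge i$. Suppose $|p|\le k_i$, $U^X(p)\downarrow$ and $U^{\sigma_i}(p)\uparrow$. Then $w(\sigma_j)\ge w(\sigma_i)+2^{-k_i}$ for large $j$, so $c_i(\sigma_j)>c_i(\sigma_i)$. This is a contradiction.

*$X$ is low.* The construction is computable in $\emptyset'$. Choose a computable map $e\mapsto p_e$ such that $e\in X'$ if and only if $U^X(p_e)\downarrow$. Since $k_i\ge i$, (3) gives
$$e\in X'\iff U^{\sigma_{|p_e|}}(p_e)\downarrow.\tag{4}$$

*$X$ computes $A_m$.* Choose $i_0$ with $n_i>m$ for all $i\ge i_0$, and put $a=|\sigma_{i_0}|$. Given $x$, search $X$ at positions $\ge a$ for a datum $D(m,x,b)$ that is not masked from $a$, and output $b$.

To verify this procedure, let $i\ge i_0$. The block added to $\sigma_i$ to form $\sigma_{i+1}$ consists of an initial pause $P(n_i,i)$, a list of true data, and a tail. A false datum about $A_m$ can occur only in the tail. There it is masked from the start of the tail, and hence from $a$. So any output is correct.

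For $i\ge\max(i_0,x)$, the list of true data contains $D(m,x,A_m(x))$. The initial pauses at positions $\ge a$ have rank greater than $m$. The pauses in earlier tails are inactive by cleanness. So this datum is not masked from $a$, and the search halts.

*Superlowness.* Assume the additional hypotheses. We count the queries to $\emptyset'$ needed to find $\sigma_{i+1}$ from $\sigma_i$.

We list $T_{i+1}$ and $H_{i+1}$ by repeatedly asking whether another element will appear. We find $\rho_{n,i}(\sigma_i)$ for all $n\le i$ with at most $i(i+1)$ queries. Apart from computable checks, it remains to decide a computably bounded number of statements of the form "$\tau$ is an $(n,j)$-extension of $\sigma$".

Each such statement is a computable condition together with the assertion that an explicitly given finite list of data is true. Since the $A_m$ are uniformly c.e., the truth of all the data with $b=1$ is one $\Sigma^0_1$ statement. The truth of all the data with $b=0$ is one $\Pi^0_1$ statement. So two queries suffice.

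Hence $\sigma_i$ is computed from $\emptyset'$ with a number of queries computably bounded in $i$. By (4) and Lemma 6, $X'$ is $\omega$-c.a. ∎

## 4. An upper bound for the K-trivial sets

Let $(A_m)$ be a uniformly c.e. sequence generating $\mathcal K$. Each $B_n$ is low for $K$, by (F1). Fix any scale.

Call $\sigma$ *$(i,d)$-cheap* if

- $K(\sigma)\le k_i+d$, and
- $K(y)\le|p|+d$ whenever $U^\sigma(p)=y$.

**Lemma 10.** *For each $n$ there is a constant $C_n$ with the following property. If $\sigma$ is $(n,i)$-safe and $(i,d)$-cheap, then $S_{n,i}(\sigma)$ is $(i+1,d')$-cheap for every*
$$d'\ge d+2\log(i+1)+2\log(d+1)+C_n.$$

The loss $d'-d$ involves neither $k_i$ nor $k_{i+1}$. This is what will let us handle arbitrary $\Delta^0_2$ orders.

*Proof.* Work with oracle $B_n$. For each $i$, each $d$ and each $q\in\operatorname{dom}U^\emptyset$, start a *run*. The run performs the $(n,i)$-search $\tau_0,\tau_1,\dots$ from $\sigma=U^\emptyset(q)$ and makes the following payments.

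1. It pays $2^{-|q|}$ to $\tau_0$.
2. For each $r\ge1$, it pays $2^{-d}\delta_r$ to $\tau_r$, where $\delta_r=2^{-k(i+1,|\tau_r|)}$.
3. For each $p$ such that $U^\sigma(p)\uparrow$ and $U^{\tau_r}(p)=y$ for some $r$, it pays $2^{-d-|p|}$ to $y$, once.

A run is stopped before any payment that would take its total above $3\cdot2^{-|q|}$.

Let $\mu(z)$ be the sum of all payments to $z$, where payments of the run $(i,d,q)$ are multiplied by $(i+1)^{-2}(d+1)^{-2}$. Then $\mu$ is lower semicomputable in $B_n$ and has finite total mass. By (F4) and lowness for $K$, there is $C_n\ge0$ with
$$K(z)\le-\log\mu(z)+C_n.\tag{5}$$

Now let $\sigma$ be $(n,i)$-safe and $(i,d)$-cheap. Let $q$ be a shortest description of $\sigma$, so that $2^{-d-k_i}\le2^{-|q|}$. We claim that the run $(i,d,q)$ is never stopped.

Put $\delta_0=2^{-k_i}$ and $x_0=\delta_0c_i(\sigma)$. By Lemma 8, $w(\sigma)$ and all the $w(\tau_r)$ lie in $[x_0,x_0+\delta_0)$. So the payments of the third kind total less than $2^{-d}\delta_0\le 2^{-|q|}$.

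For $r\ge1$, choose a multiple $x_r$ of $\delta_r$ in $(w(\tau_{r-1}),w(\tau_r)]$. Then
$$x_0<x_1<x_2<\dots<x_0+\delta_0.$$
If $x_1$ exists, it is not a multiple of $\delta_0$, so $\delta_1<\delta_0$. Also $\delta_1\ge\delta_2\ge\cdots$, and all these numbers are powers of two. Hence $x_{r-1}$ and $x_r$ are both multiples of $\delta_r$, which gives $x_r-x_{r-1}\ge\delta_r$. Therefore $\sum_{r\ge1}\delta_r<\delta_0$, and the payments of the second kind also total less than $2^{-|q|}$. This proves the claim.

It follows that $S_{n,i}(\sigma)$ receives at least $2^{-d-k_{i+1}}$ from this run, by a payment of the first or second kind. For each computation $U^{S_{n,i}(\sigma)}(p)=y$ with $U^\sigma(p)\uparrow$, the output $y$ receives $2^{-d-|p|}$. In both cases (5) gives the required bound. Computations already present at $\sigma$ are covered by the cheapness of $\sigma$. ∎

**Proposition 11.** *For every $\Delta^0_2$ order $g$, some low upper bound $X$ of $\mathcal K$ satisfies (1). If $g$ is computable, $X$ can be chosen superlow.*

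*Proof.* Let $\gamma(i)$ be the least $l$ with $g(l)\ge i^3$. Take a computable approximation $\gamma_s$ to $\gamma$ with $\gamma_s(0)=0$. If $g$ is computable, take $\gamma_s=\gamma$. Then
$$k(i,t)=\max\bigl(\{i\}\cup\{\gamma_s(j):j\le i,\ s\le t\}\bigr)$$
is a scale with $g(k_i)\ge i^3$. If $g$ is computable, so is $i\mapsto k_i$.

Take the constants $C_n$ of Lemma 10 for this scale, and put $d_i=C(i+1)^2$. Choose the integer $C$ so large that the empty string is $(0,d_0)$-cheap and that
$$d_{i+1}-d_i=C(2i+3)\ \ge\ 2\log(i+1)+2\log(d_i+1)+C_n\tag{6}$$
holds for $n=0$ and all $i$. For each fixed $n$, (6) then holds for almost all $i$. Let $T_i$ be the set of $(i,d_i)$-cheap strings.

For fixed $n$, the least $(n,i)$-witness against $\sigma$ is a partial $B_n$-computable function of $(\sigma,i,k_i)$. Recall that $B_n$ is low for $K$ and that $i\le k_i$. So there is a constant $C'_n$ such that, for $\sigma\in T_i$, this witness $\nu$, if it exists, satisfies
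$$K(\nu)\le k_i+d_i+4\log(k_i+1)+C'_n.$$
Put $H_i=\{\nu:K(\nu)\le5k_i+d_i+C'_0\}$.

By this bound, Lemma 10 and (6), the statement $(*)_{n,i}$ holds for all $i$ when $n=0$, and for almost all $i$ for each $n$. The sets $T_i,H_i$ are finite, and $\emptyset'$ computes their canonical indices. If $i\mapsto k_i$ is computable, they are uniformly c.e. with computably bounded sizes.

Let $X$ be given by Proposition 9. It remains to verify (1). Let $p$ be a shortest $X$-description of $y$, and let $i$ be least with $|p|\le k_i$. By (3) and the cheapness of $\sigma_i$,
$$K(y)\le|p|+C(i+1)^2.$$
If $i=0$, the error is constant. Otherwise $|p|>k_{i-1}$, so $g(|p|)\ge(i-1)^3$. Since $C(i+1)^2\le(i-1)^3+O(1)$, inequality (1) follows. ∎

## 5. General ideals

**Proposition 12.** *Let $\mathcal I$ be a listable ideal satisfying (J). Then $\mathcal I$ has a low jump traceable upper bound. If $\mathcal I$ is c.e.-listable, the bound can also be made superlow.*

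*Proof.* Let $(A_m)$ generate $\mathcal I$, choosing it uniformly c.e. if possible. Use the scale $k(i,t)=i$.

On strings with a given value of $c_i$, the function $c_{i+1}$ takes at most two values. So if $\sigma$ is $(n,i)$-safe, the $(n,i)$-search from $\sigma$ ends at $\tau_0$ or $\tau_1$. Define a partial $B_n$-computable function $\varphi_n$ by letting $\varphi_n(i,\sigma,r)=\tau_r$ for $r=0,1$, and letting $\varphi_n(i,\sigma,2)$ be the least $(n,i)$-witness against $\sigma$.

We take $H_i=T_{i+1}$. Then $(*)_{n,i}$ holds provided that
$$T_{i+1}\text{ contains every defined value }\varphi_n(i,\sigma,r)\text{ with }\sigma\in T_i,\ r\le2.\tag{7}$$

By (J), there are constants $C_n$ such that all defined values satisfy
$$K(\varphi_n(i,\sigma,r))\le f\bigl(K(\sigma)+2\log(i+1)+C_n\bigr).$$
Let $b_0$ be the complexity of the empty string, and put
$$b_{i+1}=f(b_i+2i+C_0),\qquad T_i=\{\sigma:K(\sigma)\le b_i\}.$$
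Then (7) holds for all $i$ when $n=0$, and for almost all $i$ for each $n$. The sets $T_i$ are uniformly c.e. with computably bounded sizes.

Proposition 9 gives a low upper bound $X$, which is superlow if $(A_m)$ is uniformly c.e. By (3), whenever $U^X(p)$ is defined,
$$K(U^X(p))\le b_{|p|}+2|p|+O(1).$$
So $X$ is jump traceable by Lemma 5. ∎

**Remark.** The same argument proves the hard direction of the Kučera–Slaman theorem. Suppose $F\le_T\emptyset'$ dominates a listable ideal. Change finitely many values so that $F$ bounds $\varphi_0$ everywhere. Let $T_0$ consist of the empty string, and let $T_{i+1}$ consist of the strings with code at most $\max\{F(i,\sigma,r):\sigma\in T_i,\ r\le2\}$. Then (7) holds as required, and Proposition 9 gives a low upper bound.

The next two lemmas are versions for ideals of Nies's theorem that superlowness and jump traceability coincide on the c.e. sets [N2]. The first uses Robinson's guessing method [R].

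**Lemma 13.** *If an ideal generated by c.e. sets has a superlow upper bound $Y$, then it is dominated by an $\omega$-c.a. function.*

*Proof.* Let $Y'_s$ be a computable approximation to $Y'$ with at most $h(v)$ changes at $v$, where $h$ is computable. For each $z=\langle a,b,e,x\rangle$ we enumerate a set $V_z$ of binary strings. By the recursion theorem, we may use a total computable function $v$ such that $v(z)\in Y'$ if and only if some member of $V_z$ is an initial segment of $\Phi_b^Y$.

The procedure for $z$ repeats the following cycle at increasing stages.

1. Wait for a stage $s$ with $Y'_s(v(z))=0$ and $\Phi_{e,s}^{W_{a,s}}(x)\downarrow$. Let $y$ be the value and $u$ the use. Put $\alpha=W_{a,s}{\upharpoonright}u$ into $V_z$.
2. Wait for $t>s$ with $W_{a,t}{\upharpoonright}u\ne\alpha$ or $Y'_t(v(z))=1$. If the latter holds, *confirm* $y$.

Each confirmation requires a new change in the approximation to $Y'(v(z))$. So there are at most $h(v(z))$ confirmations.

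Suppose $W_a=\Phi_b^Y$ and $\Phi_e^{W_a}(x)\downarrow$. We claim that some initial segment of $W_a$ enters $V_z$. If none does, then $v(z)\notin Y'$ and every wait ends. There are then infinitely many cycles, and a sufficiently late one enumerates an initial segment of $W_a$, a contradiction. This proves the claim. It follows that $v(z)\in Y'$, and that the cycle which enumerated the initial segment confirms the true value $\Phi_e^{W_a}(x)$.

Let $F(x)$ be the maximum of $0$ and the values confirmed for $\langle a,b,e,x\rangle$ with $a,b,e\le x$. Then $F$ is $\omega$-c.a. Every partial function computable in a member of the ideal has the form $\Phi_e^{W_a}$ with $W_a=\Phi_b^Y$. So $F$ dominates the ideal. ∎

**Lemma 14.** *If an ideal generated by c.e. sets is dominated by an $\omega$-c.a. function $F$, then it satisfies (J).*

*Proof.* Let $h(p)$ be a computable bound on the number of changes in an approximation to $F(p)$. Put $f(l)=2l+2\max_{|p|\le l}h(p)$. Every member of the ideal is computable from a c.e. member, so it suffices to consider a c.e. member $A$.

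Let $\theta(p)$ be the least $s$ such that $U^{A_s}(p)$ halts within $s$ steps and $A_s$ agrees with $A$ below the use. This function is partial $A$-computable. Hence, for almost all $p\in\operatorname{dom}U^A$, we have $U^A(p)=U^{A_s}(p)$ for $s=F(p)$.

For such $p$, the value $U^A(p)$ can be computed from $p$ and the exact number of changes in the approximation to $F(p)$. So there is a constant $c$, depending on $A$, such that
$$K(U^A(p))\le f(|p|)+c\le f(|p|+c)$$
for all $p\in\operatorname{dom}U^A$. ∎

## 6. From upper bounds to exact pairs

The following is a form of Shore's exact pair argument [S], carried out below a set that is low for $K$ relative to the given bound.

**Lemma 15.** *Let $L$ be an upper bound of a listable ideal $\mathcal I$. Then $\mathcal I$ has an exact pair whose join $X$ satisfies $K^L\le K^X+O(1)$ and $X'\le_{tt}L'$.*

*Proof.* By (F3), choose $C$ c.e. in $L$ with $C\not\le_TL$ and $K^L\le K^{L\oplus C}+O(1)$. Again by (F3), choose $G\le_TL\oplus C$ that is 1-generic relative to $L$. We take $G\in\omega^\omega$, by reading a binary generic as the sequence of lengths of its blocks of zeros between successive ones.

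*Step 1: $(L\oplus C)'\le_{tt}L'$.* Fix an $L$-computable enumeration of $C$. Call $s$ *$e$-correct* if $\Phi_{e,s}^{L\oplus C_s}(e)\downarrow$ and $C_s$ agrees with $C$ below the use. The least $e$-correct $s$ is partial $(L\oplus C)$-computable in $e$. So, when it exists, it satisfies $K^L(s)\le e+c$ for a fixed $c$.

Thus $e\in(L\oplus C)'$ if and only if, for some $p$ with $|p|\le e+c$, the value $U^L(p)$ is defined and $e$-correct. For each $p$ this is a difference of two $\Sigma^0_1(L)$ statements. This gives the truth-table reduction.

It now suffices to find an exact pair computable in $L\oplus G$.

*Step 2: generators that are uniformly c.e. in $L$.* Let $(A_m)$ generate $\mathcal I$, with a uniformly computable approximation $A_{m,t}$. For $j=\langle e,m\rangle$, put $\langle x,b\rangle$ into $E_j$ if $\Phi_e^L(x)=b$ and there is $t>x$ with
$$\Phi_{e,t}^L(x')=A_{m,t}(x')\quad\text{for all }x'\le x.$$
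The sets $E_j$ are uniformly c.e. in $L$. If $\Phi_e^L=A_m$, then $E_j$ is the graph of $A_m$. Otherwise $E_j$ is finite. So every $E_j$ lies in $\mathcal I$, and the graph of each $A_m$ is some $E_j$.

*Step 3: forcing.* A *condition* is a triple $(\eta_0,\eta_1,n)$ with $\eta_0,\eta_1\in\omega^{<\omega}$ and $n\in\omega$. It is extended by end-extending the two strings and possibly increasing $n$. The only restriction is that every new entry $\langle j,z\rangle$ with $j$ below the old value of $n$ must have $z\in E_j$. This relation is reflexive, transitive and c.e. in $L$.

Choose a total $L$-computable function $\operatorname{ext}$ such that $r\mapsto\operatorname{ext}(\pi,r)$ lists the extensions of $\pi$. Define conditions $\pi_\gamma$ for $\gamma\in\omega^{<\omega}$ by starting with $(\langle\rangle,\langle\rangle,0)$ and putting $\pi_{\gamma^\frown r}=\operatorname{ext}(\pi_\gamma,r)$.

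By genericity, for every $L$-c.e. set $\mathcal D$ of conditions there is $\gamma\prec G$ such that either $\pi_\gamma\in\mathcal D$ or $\pi_\gamma$ has no extension in $\mathcal D$. Let $X_0,X_1\le_TL\oplus G$ be the unions of the first and second coordinates of the conditions $\pi_\gamma$ with $\gamma\prec G$. By density, both are infinite sequences.

Let $E_j$ be the graph of $A_m$. By density, the third coordinate eventually exceeds $j$. From then on, every entry $\langle j,z\rangle$ has $z\in E_j$. Also by density, for each $z\in E_j$ the entry $\langle j,z\rangle$ occurs infinitely often in both $X_0$ and $X_1$. So both compute $A_m$.

Finally, suppose $\Phi^{X_0}=\Psi^{X_1}=Z$ is total. Let $\mathcal D$ be the set of conditions for which $\Phi^{\eta_0}$ and $\Psi^{\eta_1}$ converge to different values on some input. No $\pi_\gamma$ with $\gamma\prec G$ is in $\mathcal D$. So one of them, say $(\eta_0,\eta_1,n)$, has no extension in $\mathcal D$.

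To compute $Z(x)$, search for $\eta$ such that $(\eta,\eta_1,n)$ extends this condition and $\Phi^\eta(x)\downarrow$. A long initial segment of $X_0$ qualifies, so the search halts. The value found is $Z(x)$, since otherwise $\eta$ and a long initial segment of $X_1$ would give an extension in $\mathcal D$. The search is computable in $\bigoplus_{j<n}E_j\in\mathcal I$. Hence $Z\in\mathcal I$. ∎

If $L$ is low, superlow or jump traceable, then the set $X$ of Lemma 15 has the same property. For jump traceability this follows from Lemma 5.

## 7. Proofs of the main results

**Proof of Theorem 1.** For parts 1 and 2, replace $g$ by the order $\tilde g\le g$ given by
$$\tilde g(0)=0,\qquad \tilde g(l+1)=\min\{g(l+1),\ \tilde g(l)+1\}.$$
It is computable from $g$. So we may assume that $g(l)\le l$ and $g(l+c)\le g(l)+c$.

Let $L$ be the upper bound given by Proposition 11, and let $X$ be the join of the exact pair given by Lemma 15. Since $K^L\le K^X+O(1)$, inequality (1) passes from $L$ to $X$. Lowness and superlowness pass to $X$ as well. Finally, $K\le2K^X+O(1)$, so $X$ is jump traceable by Lemma 5.

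Part 3 adapts an observation of Herbert [H]. Let $X$ be a low upper bound of $\mathcal K$ satisfying (1) with constant $c$. Put
$$\ell(l)=\max\bigl(\{0\}\cup\{K(y)-K^X(y)-c:\ K^X(y)\le l\}\bigr).$$
Then $\ell$ is nondecreasing, $\ell\le g$, and $\ell\le_TX'\equiv_T\emptyset'$. If $\ell$ were bounded, $X$ would be low for $K$. By (F1), $X$ would then be computable from a low c.e. set, contradicting (F2). So $\ell$ is a $\Delta^0_2$ order. ∎

**Proof of Theorem 2.** Proposition 12 and Lemma 15 give (a)⇒(c), and (c)⇒(b) is trivial. For (b)⇒(a), apply Lemma 5 to the upper bound $X$, and note that $K^X\le K^A+O(1)$ whenever $A\le_TX$.

Now let $\mathcal I$ be c.e.-listable. Proposition 12 and Lemma 15 give (a)⇒(f), and (f)⇒(e) is trivial. Lemma 13 gives (e)⇒(d), and Lemma 14 gives (d)⇒(a). ∎

**Proof of Corollary 3.** Both "if" directions, and the last sentence, follow from Theorem 2.

The ideal below a low jump traceable set is listable, by a constant sequence, and satisfies (J) by Theorem 2.

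If $Y$ is superlow, then $\{e:W_e\le_TY\}$ is $\Sigma^0_3(Y)$, and hence $\Sigma^0_3$. By (F5), the c.e. sets below $Y$ generate a c.e.-listable ideal. By Lemma 13, this ideal is dominated by an $\omega$-c.a. function. ∎

**Proof of Corollary 4.** For part 1, apply Theorem 1 with the $\Delta^0_2$ order
$$g(l)=\Bigl\lfloor\tfrac12\min_{j\ge l}K(j)\Bigr\rfloor.$$
Let $h\ge1$ be computable with $\sum1/h(x)<\infty$, and let $\psi$ be partial $X$-computable. By (F4), there is $c$ such that
$$K^X(\langle x,\psi(x)\rangle)\le l(x):=\lceil\log h(x)\rceil+c$$
for $x\in\operatorname{dom}\psi$. Since $g(l(x))\le K(l(x))/2\le K(x)/2+O(1)$, inequality (1) gives a constant $c_1$ with
$$K(\langle x,\psi(x)\rangle)\le l(x)+K(x)/2+c_1.$$
Applying (F4) to $\mu(x)=\sum_y2^{-K(\langle x,y\rangle)}$ gives a constant $c_2$ such that, for all $x$ and $r$,
$$|\{y:K(\langle x,y\rangle)\le r\}|\le2^{r-K(x)+c_2}.$$

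For each $v$, once we see that $K(x)\le v$, we start to enumerate into $V_x$ those $y$ with $K(\langle x,y\rangle)\le l(x)+v/2+c_1$. We allow at most $2^{l(x)-v/2+c_1+c_2}$ enumerations for this $v$. For $v=K(x)$ the limit excludes nothing, so $\psi(x)\in V_x$. Summing over $v\ge K(x)$ gives
$$|V_x|=O\bigl(h(x)\,2^{-K(x)/2}\bigr).$$
This is at most $h(x)$ for almost all $x$, and the finitely many remaining $V_x$ can be corrected.

For part 2, use $g(l)=\lfloor\log(l+1)\rfloor$. Then $K(y)$ and $K^X(y)$ differ by $O(\log|y|)$ for binary strings $y$. So the oracle $X$ changes neither the $\liminf$ nor the $\limsup$ of $K(Z{\upharpoonright}n)/n$, for any $Z$.

Part 3 follows from Theorem 1 and (F2). ∎

## 8. Two remaining questions

1. Can the set in Theorem 1 be made superlow for every $\Delta^0_2$ order $g$? Our proof gives this only when $g$ majorizes a computable order.
2. Which ideals not generated by c.e. sets have a superlow upper bound?
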